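\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Hcal{{\mathcal H}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Tcal{{\mathcal T}}
\def\pt{{\bullet}}
\newcommand\spec{\operatorname{Spec}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title[Stratifying and covering $\Mcal_g$ over the integers]{A perfect stratification and an affine covering of $\Mcal_g$ over the integers for $g\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for $2\le g\le 5$ the moduli scheme of curves $\Mcal_g$ over $\ZZ$ is a union of $g-1$ affine open subschemes. We also show that it has a stratification of depth $g-2$ by affine schemes whose closures give a $\QQ$-basis of the Chow ring in every characteristic, including $2$ and $3$. This removes the hypothesis on the ground field from theorems of Fontanari--Looijenga and Fontanari--Pascolutti.
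\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Harer \cite{Harer}, the rational cohomology of $\Mcal_g(\CC)$ vanishes above degree $4g-5$. Looijenga conjectured an algebraic explanation: $\Mcal_g$ should be a union of $g-1$ affine open subsets (\cite{FaL}, Conjecture 11.3). A weaker form of the conjecture, studied by Roth and Vakil \cite{RV}, asks for an affine stratification of depth $g-2$. Unlike Harer's proof, both statements make sense over any base.

In characteristic zero, Fontanari and Looijenga \cite{FL} proved the weaker form for $g\le 5$ with the filtrations
\begin{equation}\label{flags}
\begin{gathered}
\Mcal_2=\Hcal_2,\qquad \Mcal_3\supset\Hcal_3,\qquad \Mcal_4\supset\Mcal_4'\supset\Hcal_4,\\
\Mcal_5\supset\Tcal_5\supset\Tcal_5'\supset\Hcal_5 .
\end{gathered}
\end{equation}
Here $\Hcal_g$ is the hyperelliptic locus. The loci $\Mcal'_4$, $\Tcal_5$ and $\Tcal'_5$ consist of curves $C$ carrying a divisor $L$ of degree $3$ with $h^0(L)\ge 2$. For $\Mcal_4'$ one requires $K_C\sim 2L$, and for $\Tcal_5'$ one requires $K_C\sim 2L+2P$ for some point $P$. These stratifications are \emph{perfect}: the strata have trivial rational Chow ring, and the classes of their closures form a basis of $A^\pt(\Mcal_g)$. They thus recover the Chow rings computed by Faber \cite{Faber90} and Izadi \cite{Izadi}. Later Fontanari and Pascolutti \cite{FP} used theta constants to prove the covering conjecture over $\CC$ in the same range.

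The definitions just given describe closed subsets of the coarse moduli scheme over $\ZZ$, and from now on $\Mcal_g$ denotes that scheme.

\begin{main}
Let $2\le g\le 5$.
\begin{enumerate}
\item[(a)] The successive differences in \eqref{flags} are affine schemes, flat over $\ZZ$, with geometrically irreducible fibers.
\item[(b)] There are $g-1$ cusp forms over $\ZZ$ which define an affine morphism $\Mcal_g\to\PP^{g-2}_\ZZ$. In particular, $\Mcal_g$ is a union of $g-1$ affine open subschemes.
\item[(c)] Over every algebraically closed field $k$ the stratification is perfect, $A^\pt(\Mcal_{g,k})=\QQ[\lambda]/(\lambda^{g-1})$, and $\Mcal_{g,k}$ is not a union of fewer than $g-1$ affine open subsets.
\end{enumerate}
\end{main}

Part (b) gives the expected vanishing theorems in this range. For any ring $A$, a quasi-coherent sheaf on $\Mcal_g\otimes A$ has no cohomology above degree $g-2$. For any $k$ as in (c), an \'etale torsion sheaf on $\Mcal_{g,k}$ has none above degree $4g-5$. We do not prove the covering conjecture for any $g\ge 6$.

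Spreading out the results of \cite{FL} and \cite{FP} gives (a) and (b) only away from an unspecified finite set of primes. There are two difficulties at the remaining primes. First, the normal forms of \cite{FL} remove unipotent groups by taking barycenters, which requires division by $2$ and $3$. We use instead slices that meet each orbit in a finite set. Second, a form that is invertible on a stratum might fail to vanish at the boundary of that stratum modulo $p$. We exclude this by a dimension count in the Satake compactification. The results in characteristic zero are an input to our proof, and so are the theta forms of \cite{FP}. The use of quotient stacks to generate Chow groups is close to that of Penev and Vakil \cite{PV}.

Section 1 contains the arguments that do not depend on the genus, and settles $g=2$. The other three sections treat $g=3,4,5$.

\medskip
\emph{Notation.} Chow groups have rational coefficients, and locally closed subsets carry their reduced structure. The coarse moduli space over a field $k$ maps to $\Mcal_g\otimes k$ by a finite universal homeomorphism. Such a map affects neither affineness nor Chow groups, and we write $\Mcal_{g,k}$ for either space.

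A power of the determinant $\lambda$ of the Hodge bundle on $\overline\Mcal_g$ comes from an ample line bundle on the minimal compactification $\Acal_g^*$, which is projective over $\ZZ$ (\cite{FC}, V.2.3). All powers of $\lambda$ below are taken sufficiently divisible. The map $\overline\Mcal_g\to\Acal_g^*$ sends a stable curve to the Jacobian of its normalization. Let $\Mcal_g^*$ be its Stein factorization. By Torelli's theorem $\Mcal_g$ is open in $\Mcal_g^*$, and we denote the complement by $\partial$. A \emph{cusp form} is a section of a positive power of $\lambda$ on $\Mcal_g^*$ that vanishes on $\partial$. Its nonvanishing locus is an affine open subscheme of $\Mcal_g$.

A \emph{presentation} of a locally closed subset $S\subset\Mcal_g$ consists of:
\begin{itemize}
\item a group scheme $G=R\ltimes U$ over $\ZZ$, with $U$ split unipotent, $R^0$ split reductive and $R/R^0$ finite and constant;
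\item an invariant affine open subscheme $W$, surjective over $\spec\ZZ$, of a representation of $G$;
\item an equivariant family of smooth curves over $W$ such that $[W/G]$ is a Deligne--Mumford stack which maps properly onto $S$, bijectively on geometric points.
\end{itemize}
In this situation $S$ is flat over $\ZZ$, and its fibers are geometrically irreducible of constant dimension. The coarse space $\tilde S$ of $[W/G]$ is the normalization of $S$, and $\tilde S\to S$ is radicial.

Our substitute for barycenters is the following.

\begin{lemma}\label{slice}
Let $(W,G)$ be a presentation of $S$. Suppose that, after a faithfully flat extension of $\ZZ$ of finite type, there is a closed subscheme $N\subset W$ such that $U\times N\to W$ is finite and surjective. Then $S$ is affine.
\end{lemma}

\begin{proof}
The stack $[W/U]$ is an $R$-torsor over $[W/G]$, so it is separated and Deligne--Mumford. Let $X$ be its coarse space, whose formation commutes with flat base change. After the given extension, $N\to[W/U]\to X$ is finite and surjective. By Chevalley's theorem for algebraic spaces (\cite{Knutson}, III.4.1) and descent, $X$ is affine.

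By Seshadri \cite{Seshadri}, $Q=\spec\Ocal(X)^{R^0}$ is of finite type and $X\to Q$ is a surjective categorical quotient. The proper surjection $[W/G^0]\to S$ therefore factors through a surjection onto $Q$. Hence $Q\to S$ is proper and surjective. It is finite because $Q$ is affine, and Chevalley's theorem shows that $S$ is affine.
\end{proof}

If $U$ is trivial, the hypothesis holds with $N=W$.

\section{Some results for arbitrary genus}

\subsection*{Cusp forms over the integers}
We write $S^*$ for the closure of $S$ in $\Mcal_g^*$. Call $S$ \emph{admissible} if it is affine, has a presentation, and satisfies the following two conditions.
\begin{enumerate}
\item[(i)] For each prime $p$, we have $\dim\,(S^*\setminus S)_{\FF_p}<\dim S_\QQ$.
\item[(ii)] Some positive power of $\lambda$ has a nowhere vanishing section on $S_\CC$ which extends to the normalization of $S^*_\CC$ and vanishes at all points not lying over $S_\CC$.
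\end{enumerate}

\begin{proposition}\label{cusp}
If $S$ is admissible, there is a cusp form over $\ZZ$ that vanishes nowhere on $S$.
\end{proposition}

\begin{proof}
Let $u$ be the section in (ii). Its divisor is supported on the boundary of $S_\CC$, so it is defined over $\overline\QQ$. After rescaling, the same holds for $u$. Taking the product of the conjugates, we may assume that $u$ is defined over $\QQ$.

The divisor of $u$ on $W$ is vertical. The fibers of $W$ are reduced and irreducible, so after multiplying $u$ by a rational number we may assume that this divisor is zero. Since $\tilde S$ is normal and $W\to\tilde S$ is surjective, $u$ is then regular and nowhere zero on $\tilde S$.

Let $Y$ be the normalization of $S^*$. As $\tilde S$ is affine, $Y\setminus\tilde S$ has pure codimension one. A vertical prime divisor of $Y$ has dimension $\dim S_\QQ$, so by (i) all components of $Y\setminus\tilde S$ are horizontal. By (ii), $u$ has positive order along each of them. Thus $u$ is regular on $Y$, with zero set $Y\setminus \tilde S$.

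We next descend a power of $u$, first to $S$ and then to $S^*$. Both steps are local, so we regard $u$ as a function.

For an open $\spec A\subset S$, put $B=A[u]$. This is a finite radicial extension of $A$ with $B_\QQ=A_\QQ$. Hence $nB\subset A$ for some $n>0$. If $p$ divides $n$, then $u^{p^e}\in A+pB$ for some $e$, because the extension is radicial. The binomial theorem gives $u^{p^{e+r}}\in A+p^{r+1}B$ for all $r\ge 0$. So a sufficiently divisible power of $u$ has trivial image in every primary part of $B/A$, and lies in $A$. Replace $u$ by this power.

For an open $\spec A\subset S^*$, again put $B=A[u]$, and let $I\subset A$ be the ideal of $S^*\setminus S$. Now $B/A$ is supported on $V(I)$, so $I^rB\subset A$ for some $r$. Since $u$ lies in the radical of $IB$, its high powers lie in $A$.

We have obtained a section on $S^*$ with zero set $S^*\setminus S$. A power of it vanishes on the scheme $S^*\cap\partial$, and so extends by zero to $S^*\cup\partial$. By Serre vanishing, a further power lifts to $\Mcal_g^*$.
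\end{proof}

To verify (i) we shall mostly use the bound
\begin{equation}\label{boundary}
\dim\partial_{\FF_p}\le 3g-5\qquad (g\ge 3).
\end{equation}
It follows by counting the moduli of the normalization of a singular stable curve. The count also shows that dimension $3g-5$ arises only from unions of two smooth curves of genera $g-1$ and $1$.

To verify (ii) we use, as in \cite{FP}, the Siegel modular forms
\[
\Theta_0=\prod_m\theta_m^8,\qquad \Theta_1=\sum_m\prod_{n\ne m}\theta_n^8,
\]
where $m$ and $n$ run over the even characteristics. For $g\ge 3$ at least two even theta constants vanish at each point of $\partial_\CC$, so both forms vanish there. Suppose a smooth complex curve has exactly $\nu$ effective even theta characteristics. Then $\Theta_0$ is nonzero at this curve if and only if $\nu=0$, while $\Theta_1$ is nonzero if $\nu=1$ and zero if $\nu\ge 2$.

\subsection*{Chow groups}
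We say that an irreducible variety has \emph{trivial Chow ring} if its Chow groups are spanned by the fundamental class.

\begin{lemma}\label{chow}
Suppose $S$ has a presentation and $S_{\overline\QQ}$ has trivial Chow ring. Then so does $S_k$ for every algebraically closed field $k$.
\end{lemma}

\begin{proof}
Since $W_k$ is open in a representation, the Chow ring of $[W/G^0]_k$ is a quotient of $A^\pt(BG^0_k)=A^\pt(BR^0_k)$. By \cite{EG}, the latter is the ring of Weyl group invariants in the symmetric algebra on the characters of a maximal torus. It is therefore generated by Chern classes of representations defined over $\ZZ$. Moreover $A_\pt([W/G^0]_k)\to A_\pt(S_k)$ is surjective (\cite{EG}, Theorem 3).

Choose an integral scheme $Z$ that is finite and surjective over $[W/G^0]$ (\cite{LMB}, 16.6), and let $\pi:Z\to S$ be the induced finite map. Then $Z$ is flat over $\ZZ$. By the projection formula, $A_\pt(S_k)$ is spanned by the classes $\pi_*(c\cap[Z_k])$, where $c$ is a monomial in the Chern classes above. If $c$ has positive degree, this class is zero over $\overline\QQ$, hence over $\QQ$. Specialization commutes with proper pushforward and with Chern classes (\cite{Fulton}, \S 20.3). So the class is also zero over each $\FF_p$, and therefore over $k$.
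\end{proof}

\begin{proposition}\label{reduction}
Let $2\le g\le 5$. If the strata of \eqref{flags} in genus $g$ are admissible, then the Main Theorem holds in genus $g$.
\end{proposition}

\begin{proof}
Part (a) follows from the definition of admissibility. Proposition \ref{cusp} gives one cusp form for each of the $g-1$ strata. Raise these forms to a common weight. They have no common zero on $\Mcal_g$ and their nonvanishing loci are affine, which proves (b).

In characteristic zero the strata have trivial Chow ring by \cite{FL}. By Lemma \ref{chow} this holds over $k$. By excision, $A^j(\Mcal_{g,k})$ is spanned by the closure of the stratum of codimension $j$ when $j\le g-2$, and is zero when $j>g-2$. To determine the ring and prove perfectness it remains to show that $\lambda^{g-2}\neq 0$.

We use Faber's pairing \cite{Faber99}. The class $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\overline\Mcal_{g,k}$. Indeed, $\lambda_g$ vanishes on $\Delta_0$, and on the other boundary divisors the assertion follows from Mumford's relation $\lambda_h^2=0$ in genus $h$ \cite{Mumford}, which specializes to every characteristic. It therefore suffices to show that
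\[
\int_{\overline\Mcal_{g,k}}\lambda^{g-2}\lambda_{g-1}\lambda_g\neq 0 .
\]
This number is independent of $k$. In characteristic zero $\kappa_{g-2}$ is a multiple of $\lambda^{g-2}$ on the open moduli space by \cite{FL}, and $\int\kappa_{g-2}\lambda_{g-1}\lambda_g\ne 0$ by \cite{Faber99}. So the number is nonzero.

Finally, suppose that $g\ge 3$ and that $\Mcal_{g,k}$ is a union of $r$ nonempty affine open subsets. By \eqref{boundary} all regular functions on $\Mcal_{g,k}$ are constant. The complement of each of the open subsets is therefore a nonempty divisor whose class is a nonzero multiple of $\lambda$. These divisors have empty intersection, so $\lambda^r=0$ and $r\ge g-1$.
\end{proof}

\subsection*{Curves on a ruled surface}
For $g\ge3$, all strata other than the open one will be presented by equations
\begin{equation}\label{equation}
F=a_0y^d+a_1y^{d-1}+\dots+a_d,\qquad \deg a_i=e+im .
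\end{equation}
Here $d\in\{2,3\}$, $m\ge1$, and the $a_i$ are binary forms in $s,t$. We put $x=s/t$. Such an $F$ is a section of a line bundle on the Hirzebruch surface $\Sigma_m$, and its zero locus meets the negative section $E$ where $a_0=0$. The automorphism group of the surface together with the line bundle is the semidirect product of a split reductive group and the group of substitutions $y\mapsto y+q(s,t)$, with $\deg q=m$.

We consider three types of linear spaces $V$ of equations, each with a principal open subscheme $V^\circ$.
\begin{enumerate}
\item[(I)] $e=0$, and $V^\circ$ is given by $a_0\neq 0$.
\item[(II)] $(d,m,e)=(3,1,2)$ and $a_0=cst$, and $V^\circ$ is given by $c\ne 0$.
\item[(III)] $(d,m,e)=(3,1,2)$ and $a_0=ct^2$, and $V^\circ$ is given by $c\,a_1(1,0)\ne 0$.
\end{enumerate}
For type (I) let $G$ be the full automorphism group. For type (II) let it be the stabilizer of $\{0,\infty\}\subset\PP^1$, and for type (III) the stabilizer of $\infty$. Let $W\subset V^\circ$ be the locus of smooth curves.

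\begin{lemma}\label{ruled}
For each type, $W$ is affine and surjective over $\spec\ZZ$, and there is a subscheme $N$ as in Lemma \ref{slice}.
\end{lemma}

\begin{proof}
The curves in $V^\circ$ have no singular point on $E$. At a point outside $E$, the terms $a_{d-1}y+a_d$ realize every $1$-jet. The scheme of pairs consisting of a curve and a singular point is thus open in a subbundle of corank $3$ of $V\times(\Sigma_m\setminus E)$, and it is proper over $V^\circ$. Its image is closed and irreducible, and contains no fiber of $V^\circ\to\spec\ZZ$. In characteristic zero the general singular member has isolated singularities, so the image is a divisor. Its complement $W$ in the regular affine scheme $V^\circ$ is affine.

For types (I) and (II), make a faithfully flat extension over which there are units $x_0,\dots,x_m$ whose differences are units. Define $N$ by
\[
a_d(x_0)=\dots=a_d(x_m)=0 .
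\]
The values $q(x_j)$ are coordinates on $U$. The substitution $y\mapsto y+q$ moves $F$ into $N$ exactly when $F(x_j,q(x_j))=0$ for all $j$. Each of these equations has invertible leading coefficient $a_0(x_j)$. Hence $U\times N\to W$ is finite and surjective.

For type (III) the group $U$ also contains the translations $x\mapsto x+h$. Set $t=1$. The polynomial $b=a_1^2-3ca_2$ is invariant under $y\mapsto y+q$. It has degree $6$ in $x$, with invertible leading coefficient $a_1(1,0)^2$. Define $N$ by
\[
b(0)=a_3(0)=a_3(1)=0 .
\]
To move $F$ into $N$ one first solves $b(h)=0$, and then two cubic equations with leading coefficient $c$ for $q(0)$ and $q(1)$. Again $U\times N\to W$ is finite and surjective.
\end{proof}

We now recall why these equations give presentations. Locally on any base, a double cover of $\PP^1$ of genus $g$ has an equation \eqref{equation} with $(d,m,e)=(2,g+1,0)$. A triple cover by a smooth curve embeds canonically in the ruled surface of its Tschirnhausen bundle, in every characteristic and compatibly with base change \cite{CE}. Write this bundle as $\Ocal(m_1)\oplus\Ocal(m_2)$, with $m_1\le m_2$ and $m_1+m_2=g+2$. Then $m=m_2-m_1$, and $e=2m_1-m_2$ is nonnegative because the curve is irreducible. So $[W/G]$ is the stack of covers of the given type, where for type (III) the double zero of $a_0$ is part of the data. An automorphism of a cover is determined by its action on the curve, so this stack is Deligne--Mumford.

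In each application the pencil will be unique, which gives bijectivity of $[W/G]\to S$. To check properness, take a smooth family over a discrete valuation ring with both fibers in $S$, and a pencil on its generic fiber. The line bundle of the pencil extends to the family. On the special fiber it has exactly two independent sections and no base point; for $d=3$ this holds because $S$ will contain no hyperelliptic curves. So the cover extends uniquely. Its Tschirnhausen bundle has the same type on both fibers, and hence splits over the ring. The zeros of $a_0$ extend as well. This verifies the valuative criterion.

\subsection*{The hyperelliptic locus}
The next result holds in all genera. In genus $2$ it goes back to Igusa \cite{Igusa}. It is also closely related to Yamaki's extension \cite{Yamaki} of the Cornalba--Harris equality to positive characteristic.

\begin{proposition}\label{hyper}
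For every $g\ge 2$ the locus $\Hcal_g$ is admissible. In particular it lies in an affine open subscheme of $\Mcal_g$.
\end{proposition}

\begin{proof}
Type (I) with $(d,m)=(2,g+1)$ is a presentation. So $\Hcal_g$ is affine by Lemmas \ref{ruled} and \ref{slice}, and its fibers have dimension $2g-1$. On the closure of $\Hcal_{g,\CC}$ in $\overline\Mcal_{g,\CC}$, the class $\lambda$ is a combination of all the boundary divisors with positive rational coefficients (\cite{CH}, Proposition 4.7). This gives (ii).

For (i), let $\Gamma$ be a component of a stable limit of hyperelliptic curves. It defines a valuation on the function field of the generic fiber. The restriction of this valuation to the rational subfield of index $2$ has a residue field of transcendence degree one, which is therefore rational. This residue field has index at most $2$ in the function field of $\Gamma$. So if the normalization of $\Gamma$ has genus $h\ge 1$, it depends on at most $2h-1$ moduli. A singular stable curve either has total geometric genus less than $g$, or has at least two components of positive genus. Hence $\Hcal_g^*\cap\partial$ has dimension at most $2g-2$ in every characteristic.
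\end{proof}

Together with Proposition \ref{reduction}, this proves the Main Theorem for $g=2$.

In the remaining cases each stratum will have a presentation, so its dimension is the same in all characteristics. The part of $S^*\setminus S$ inside $\Mcal_g$ lies in smaller strata. We therefore need to check (i) only for $S^*\cap\partial$.

\section{The case $g=3$}

\begin{theorem}
The strata $\Mcal_3\setminus\Hcal_3$ and $\Hcal_3$ are admissible.
\end{theorem}

\begin{proof}
By Proposition \ref{hyper} we need only treat the open stratum. Let $W$ be the scheme of ternary quartics that define smooth curves. It is the complement of the discriminant hypersurface, so it is affine. The canonical embedding identifies the stack of nonhyperelliptic curves with the quotient of $W$ by the reductive group of automorphisms of $(\PP^2,\Ocal(4))$. So the stratum is affine by Lemma \ref{slice}. Condition (i) follows from \eqref{boundary}. A complex curve of genus $3$ has an effective even theta characteristic exactly when it is hyperelliptic, so $\Theta_0$ gives (ii).
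\end{proof}

\begin{corollary}
The Main Theorem holds for $g=3$.
\end{corollary}

\section{The case $g=4$}

A nonhyperelliptic curve $C$ of genus $4$ has a pencil $|L|$ of degree $3$, and its only such pencils are $|L|$ and $|K_C-L|$. If they differ, the Tschirnhausen bundle has type $(3,3)$ and the two pencils embed $C$ in $\PP^1\times\PP^1$ with bidegree $(3,3)$. If they coincide, the type is $(2,4)$.

\begin{theorem}
The strata $\Mcal_4\setminus\Mcal_4'$, $\Mcal_4'\setminus\Hcal_4$ and $\Hcal_4$ are admissible.
\end{theorem}

The last stratum is covered by Proposition \ref{hyper}.

\begin{proof}[Proof that $\Mcal_4\setminus\Mcal'_4$ is admissible]
These are the curves whose canonical model lies on a smooth quadric. They are presented by the complement of the discriminant hypersurface in the space of forms of bidegree $(3,3)$, with the automorphism group of $(\PP^1\times\PP^1,\Ocal(3,3))$. Here $U$ is trivial, so the stratum is affine. It has dimension $9$, so \eqref{boundary} gives (i). The zero set of $\Theta_0$ in $\Mcal_{4,\CC}$ is $\Mcal'_{4,\CC}$, which gives (ii).
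\end{proof}

\begin{proof}[Proof that $\Mcal'_4\setminus\Hcal_4$ is admissible]
This stratum is presented by type (I) with $(d,m)=(3,2)$, so it is affine by Lemmas \ref{ruled} and \ref{slice}. It has dimension $8$, while the bound in \eqref{boundary} is $7$. This gives (i). A complex curve in the stratum has exactly one effective even theta characteristic, namely $L$, and a hyperelliptic one has ten. So $\Theta_1$ gives (ii).
\end{proof}

\begin{corollary}
The Main Theorem holds for $g=4$.
\end{corollary}

\section{The case $g=5$}

In every characteristic, the canonical model of a curve outside $\Tcal_5$ is a complete intersection of three quadrics \cite{SD}. A curve $C$ in $\Tcal_5\setminus\Hcal_5$ has a unique pencil $|L|$ of degree $3$. Its Tschirnhausen bundle has type $(3,4)$, so $C$ has an equation \eqref{equation} with $(d,m,e)=(3,1,2)$. The only effective divisor in $|K_C-2L|$ is $C\cap E$. Hence $C$ lies in $\Tcal'_5$ exactly when $a_0$ has a double zero. If $a_0=ct^2$, then smoothness of $C$ along $E$ means that $a_1(1,0)\ne 0$. It follows that type (II) presents $\Tcal_5\setminus\Tcal'_5$ and type (III) presents $\Tcal_5'\setminus\Hcal_5$.

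Over $\CC$, every effective even theta characteristic on such a curve has the form $L+P$. This is due to Accola, and a proof is given in \cite{FP}. So there is no such characteristic on the first of these two strata, and exactly one on the second.

\begin{theorem}
The strata $\Mcal_5\setminus\Tcal_5$, $\Tcal_5\setminus\Tcal'_5$, $\Tcal'_5\setminus\Hcal_5$ and $\Hcal_5$ are admissible.
\end{theorem}

The bound in \eqref{boundary} is now $10$, which equals the dimension of $\Tcal'_5$. For that stratum we need the following lemma.

\begin{lemma}\label{general}
Let $C$ be a general curve of genus $4$ over an algebraically closed field of any characteristic. Then there are no points $P,Q\in C$ and pencil $|L|$ of degree $3$ such that $K_C+2Q\sim 2L+2P$.
\end{lemma}

\begin{proof}
Suppose there are, and put $L'=K_C-L$. The pencils $|L|$ and $|L'|$ are distinct and have no base points. Since $L+2P\sim L'+2Q$, we get $h^0(L+2P)\ge 3$. By Riemann--Roch the residual class is that of a point $O$. Thus
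\[
L'\sim 2P+O,\qquad L\sim 2Q+O .
\]
On $\PP^1\times\PP^1$ these are the divisors cut on $C$ by the two lines through $O$.

Such configurations $(O,P,Q)$ depend on $4$ parameters. Forms of bidegree $(3,3)$ restrict onto a space of dimension $7$ on the union of the two lines. For a fixed configuration, the equation of $C$ is determined up to a scalar on each line, so its restriction lies in a subspace of dimension at most $2$. This imposes at least $5$ linear conditions. Hence the curves in question are not dense among the curves of bidegree $(3,3)$.
\end{proof}

The stratum $\Hcal_5$ is covered by Proposition \ref{hyper}. We treat the others in turn.

\begin{proof}[Proof that $\Mcal_5\setminus\Tcal_5$ is admissible]
Let $W$ be the scheme of triples $(q_1,q_2,q_3)$ of quadratic forms that define a smooth curve in $\PP^4$. Its complement is the image of the scheme of data $(q_1,q_2,q_3;z,[c])$ satisfying
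\[
q_1(z)=q_2(z)=q_3(z)=0,\qquad \sum_i c_i\,dq_i(z)=0 .
\]
This scheme is a vector bundle over $\PP^4\times\PP^2$, defined by $7$ independent linear conditions on the triple. So the complement of $W$ is irreducible and contains no fiber over $\ZZ$. It is a hypersurface over $\QQ$, so it is a divisor, and $W$ is affine.

With the reductive group of automorphisms of $(\PP^4,\Ocal(2)^{\oplus 3})$, this is a presentation. So the stratum is affine, and \eqref{boundary} gives (i). By Harris and Mumford \cite{HM}, the closure of $\Tcal_{5,\CC}$ in $\overline\Mcal_{5,\CC}$ has class $8\lambda-\delta_0-4\delta_1-6\delta_2$. Hence a power of $\lambda$ has a section whose zero set is the union of this closure and the boundary. This gives (ii).
\end{proof}

\begin{proof}[Proof that $\Tcal_5\setminus\Tcal'_5$ is admissible]
The stratum is affine by Lemmas \ref{ruled} and \ref{slice}. It has dimension $11$, so \eqref{boundary} gives (i). The zero set of $\Theta_0$ in $\Tcal_{5,\CC}$ is $\Tcal'_{5,\CC}$, which gives (ii).
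\end{proof}

\begin{proof}[Proof that $\Tcal'_5\setminus\Hcal_5$ is admissible]
Call this stratum $S$. It is affine by Lemmas \ref{ruled} and \ref{slice}. The form $\Theta_1$ vanishes nowhere on $S_\CC$ and vanishes on $\Hcal_{5,\CC}$, which gives (ii).

Suppose that (i) fails at $p$, so that $(S^*\cap\partial)_{\FF_p}$ has dimension $10$. By the remark after \eqref{boundary}, the closure of $S$ in $\overline\Mcal_5$ then contains a curve $C\cup_Q C'$, where $C$ is a general curve of genus $4$ in characteristic $p$ and $C'$ is elliptic.

Choose a family over a discrete valuation ring with this stable reduction and with generic fiber in $S$. After a finite extension, the generic fiber carries a pencil $|L|$ of degree $3$ and a point $P$ such that $2L+2P$ is canonical. Pass to the regular semistable model. Its special fiber is a chain of smooth curves with ends $C$ and $C'$. After twisting by components, we can extend $L$ to a line bundle of degree $3$ on $C$ and degree $0$ on every other component. A section on the special fiber that vanishes on $C$ then vanishes identically. So the restriction $L_C$ has $h^0(L_C)\ge 2$ by semicontinuity.

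The relative dualizing sheaf differs from the extension of $2L+2P$ by a vertical divisor, and every vertical divisor restricts on $C$ to a multiple of $Q$. Comparing degrees, we find
\[
K_C+2Q\sim 2L_C+2P_0 .
\]
Here $P_0$ is the specialization of $P$ if that lies on $C$, and $P_0=Q$ otherwise. This contradicts Lemma \ref{general}.
\end{proof}

\begin{corollary}
The Main Theorem holds for $g=5$.
\end{corollary}

\begin{question}
Are there five cusp forms with no common zero on $\Mcal_6$, even over $\CC$? The pattern of \eqref{flags} cannot continue unchanged. The space $A^2(\Mcal_{6,\CC})$ has dimension $2$ by \cite{PV}, so a perfect stratification would need two strata of codimension $2$.
\end{question}

\begin{thebibliography}{99}

\bibitem{CE} G.~Casnati, T.~Ekedahl, \emph{Covers of algebraic varieties I. A general structure theorem, covers of degree $3,4$ and Enriques surfaces}, J. Algebraic Geom. 5 (1996), 439--460.

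\bibitem{CH} M.~Cornalba, J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem{EG} D.~Edidin, W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem{Faber90} C.~Faber, \emph{Chow rings of moduli spaces of curves I, II}, Ann. of Math. 132 (1990), 331--419 and 421--449.

\bibitem{Faber99} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of Curves and Abelian Varieties, Vieweg, 1999, 109--129.

\bibitem{FaL} C.~Faber, E.~Looijenga, \emph{Remarks on moduli of curves}, in: Moduli of Curves and Abelian Varieties, Vieweg, 1999, 23--45.

\bibitem{FC} G.~Faltings, C.-L.~Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem{FL} C.~Fontanari, E.~Looijenga, \emph{A perfect stratification of $\Mcal_g$ for $g\le 5$}, Geom. Dedicata 136 (2008), 133--143; arXiv:0708.3424.

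\bibitem{FP} C.~Fontanari, S.~Pascolutti, \emph{An affine open covering of $\Mcal_g$ for $g\le 5$}, Geom. Dedicata 158 (2012), 61--68; arXiv:1103.2646.

\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{Harer} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

\bibitem{HM} J.~Harris, D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982), 23--88.

\bibitem{Igusa} J.~Igusa, \emph{Arithmetic variety of moduli for genus two}, Ann. of Math. 72 (1960), 612--649.

\bibitem{Izadi} E.~Izadi, \emph{The Chow ring of the moduli space of curves of genus $5$}, in: The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem{Knutson} D.~Knutson, \emph{Algebraic Spaces}, Lecture Notes in Math. 203, Springer, 1971.

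\bibitem{LMB} G.~Laumon, L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

\bibitem{PV} N.~Penev, R.~Vakil, \emph{The Chow ring of the moduli space of curves of genus six}, Algebr. Geom. 2 (2015), 123--136.

\bibitem{RV} M.~Roth, R.~Vakil, \emph{The affine stratification number and the moduli space of curves}, in: Algebraic Structures and Moduli Spaces, CRM Proc. Lecture Notes 38, Amer. Math. Soc., 2004, 213--227.

\bibitem{SD} B.~Saint-Donat, \emph{On Petri's analysis of the linear system of quadrics through a canonical curve}, Math. Ann. 206 (1973), 157--175.

\bibitem{Seshadri} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977), 225--274.

\bibitem{Yamaki} K.~Yamaki, \emph{Cornalba--Harris equality for semistable hyperelliptic curves in positive characteristic}, Asian J. Math. 8 (2004), 409--426.

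\end{thebibliography}

\end{document}
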